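\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\wand}{\mathbin{-\!\!*}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\exec}{\mathsf{exec}}
\newcommand{\symexec}{\mathsf{symexec}}
\newcommand{\produce}{\mathsf{produce}}
\newcommand{\consume}{\mathsf{consume}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\blk}{\mathsf{blk}}
\newcommand{\Used}{\mathsf{Used}}
\newcommand{\targets}{\mathsf{targets}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\const}{\lambda\_.\,}

\title{A Short Soundness Proof for Featherweight VeriFast}
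\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Featherweight VeriFast, defined by Vogels, Jacobs and Piessens, is a formal
core of the VeriFast program verifier. Its soundness theorem says that a
program accepted by symbolic execution never accesses unallocated memory.

The original proof passes through a third, semiconcrete, semantics. It
develops a theory of locality and heap refinement for that semantics and then
composes two simulations.

We give a complete proof that needs none of this. We interpret each
continuation of the verifier as a set of concrete heaps: those described by
some symbolic state on which the continuation succeeds. These sets obey the
elimination rules of separation logic, and soundness follows by one induction
on assertions and one on execution depth.
\end{abstract}

\section*{Introduction}

A program verifier is used where testing gives too little assurance, so there
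should be a convincing argument that its verdicts are correct. The shorter
that argument is, the more easily it can be checked, taught, and adapted.

VeriFast \cite{verifast} checks programs against annotations written in
separation logic \cite{reynolds}, by symbolically executing one routine at a
time. Vogels, Jacobs and Piessens \cite{fvf} isolated its core, called
Featherweight VeriFast (FVF), which has dynamic allocation, loops, recursive
routines and recursive predicates. Their main theorem is that every program
accepted by FVF is safe.

Their proof places a \emph{semiconcrete execution} between the verifier and
the concrete semantics. Eleven lemmas relate it to concrete execution, and a
further lemma in eight parts relates it to symbolic execution. Later work has
generalized the theorem in several directions, usually with additional layers
or interfaces.

In this article we prove the same theorem from three lemmas. At any point of a
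verification, call the set of symbolic states from which the remaining checks
succeed a \emph{goal}. The verifier builds its goals with eight connectives.
We take the \emph{meaning} of a goal to be the set of concrete heaps described
by its members. This meaning is not defined by recursion on the goal, and we
never need to compute it. We only need an elimination rule for each
connective, and each rule can be read off from the definitions. The remainder
of the proof applies these rules and does not look at path conditions or at the
solver again. The part of the heap that a routine or loop body cannot see is
a parameter of the meaning, so there is no locality theorem to prove.

Sections~\ref{sec:lang}--\ref{sec:sym} restate the language, concrete
execution and symbolic execution. Two misprints in \cite{fvf} must be
corrected for the theorem to be true; Section~\ref{sec:orig} identifies them.
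Section~\ref{sec:sound} contains the entire proof, which uses no result of
\cite{fvf}. Section~\ref{sec:related} compares it with earlier proofs and
credits the ideas it borrows, and Section~\ref{sec:concl} concludes.

\section{The Programming Language}\label{sec:lang}

This section recalls the annotated programs of FVF and gives a small example.

\subsection{Syntax of Programs}

A program consists of predicate definitions, routine definitions and a main
command. Definitions may be mutually recursive. Every name in use is defined
once and is given the right number of arguments; the built-in predicates
$\mapsto$ and $\mathsf{mb}$ take two. An overline denotes a list, and a
pattern $?x$ binds $x$ to the value found at its position.

\begin{defi}[Syntax]
With $z\in\mathbb Z$, $m\in\mathbb N$, variables $x$, routine names $r$ and
user-defined predicate names $q$:
\[
\begin{array}{r@{\ }l}
e ::= & z \mid x \mid e+e \mid e-e \qquad
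b ::= e=e \mid e<e \mid \lnot b \qquad
p ::= {\mapsto} \mid \mathsf{mb} \mid q\\
a ::= & b \mid p(\bar e,\overline{?x}) \mid a*a \mid
  \kw{if}\ b\ \kw{then}\ a\ \kw{else}\ a\\
c ::= & x:=e \mid c;c \mid \kw{if}\ b\ \kw{then}\ c\ \kw{else}\ c \mid
  \kw{while}\ b\ \kw{inv}\ a\ \kw{do}\ c \mid r(\bar e)\\
& {}\mid x:=\kw{malloc}(m) \mid x:=[e] \mid [e]:=e \mid \kw{free}(e) \mid
  \kw{open}\ q(\bar e) \mid \kw{close}\ q(\bar e)\\
\mathit{def} ::= & \kw{predicate}\ q(\bar x)=a \mid
  \kw{routine}\ r(\bar x)\ \kw{req}\ a\ \kw{ens}\ a = c
\end{array}
\]
The set $\targets(c)$ consists of the variables $x$ for which $c$ has a
subcommand $x:=e$, $x:=\kw{malloc}(m)$ or $x:=[e]$. Bodies of called routines
do not count as subcommands.
\end{defi}

\subsection{Example Program}

\begin{exa}[Resetting a Cell]\label{ex:reset}
The following routine requires a cell at address $\mathsf p$ and sets it to
zero.
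\[
\kw{routine}\ \mathsf{reset}(\mathsf p)\quad
\kw{req}\ \mathsf p\mapsto{?\mathsf v}\quad
\kw{ens}\ \mathsf p\mapsto 0\quad=\quad[\mathsf p]:=0
\]
\end{exa}

\section{Concrete Execution}\label{sec:conc}

This section defines what it means for a program to be safe. The theorem only
concerns whether executions satisfy postconditions, so we present concrete
execution by its weakest preconditions.

\subsection{Concrete Execution States}

A \emph{store} $s$ maps variables to integers, and $s(e)$ and $s(b)$ are the
values of expressions in it. A \emph{concrete chunk} is either a memory cell
$\ell\mapsto v$ or an allocation record $\mathsf{mb}(\ell,v)$, with
$\ell,v\in\mathbb Z$. A \emph{heap} is a multiset of concrete chunks. We write
$\uplus$ for multiset sum and identify a chunk with its singleton multiset. The
symbol $\zero$ denotes both the empty multiset and the store that is zero
everywhere. Two heaps \emph{clash} if they contain chunks with the same
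predicate and the same first argument. The block at $\ell$ with contents
$\bar v=v_1,\dots,v_m$ is
\[
\blk(\ell,\bar v)=\mathsf{mb}(\ell,m)\uplus(\ell\mapsto v_1)\uplus\dots\uplus
(\ell+m-1\mapsto v_m).
\]

\subsection{Concrete Execution of Commands}

We use five operations on sets of heaps. They express, in order, assuming a
fact, removing chunks, adding chunks, and demonic and angelic choice. Here and
below, connectives associate to the right and binders extend as far right as
possible.

\begin{defi}[Concrete Connectives]
For a truth value $\beta$, a heap $G$ and sets of heaps $P$ and $P(v)$:
\begin{gather*}
\beta\Rightarrow P=\{H\mid \beta\text{ implies }H\in P\},\qquad
G*P=\{R\uplus G\mid R\in P\},\\
G\wand P=\{H\mid H\uplus G\in P,\text{ or $H$ and $G$ clash}\},\\
\forall v.\,P(v)=\textstyle\bigcap_{v\in\mathbb Z}P(v),\qquad
\exists v.\,P(v)=\textstyle\bigcup_{v\in\mathbb Z}P(v).
\end{gather*}
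\end{defi}

A \emph{postcondition} $Q$ maps final stores to sets of final heaps. The set
$\exec_n(c,s,Q)$ consists of the heaps from which $c$, started in store $s$
and cut off at depth $n$, does not fail and can end only in $Q$. Seven of its
clauses will be reused for symbolic execution, so we state them for
unspecified functions $W'$ and $W$.

\begin{defi}[Common Clauses]\label{def:common}
\begin{align*}
W'(x:=e,s,Q)&=Q(s[x:=s(e)])\\
W'((c_1;c_2),s,Q)&=W(c_1,s,\lambda s'.\,W(c_2,s',Q))\\
W'(\kw{if}\ b\ \kw{then}\ c_1\ \kw{else}\ c_2,s,Q)
  &=\bigl(s(b)\Rightarrow W(c_1,s,Q)\bigr)\cap
    \bigl(\lnot s(b)\Rightarrow W(c_2,s,Q)\bigr)\\
W'(x:=\kw{malloc}(m),s,Q)
  &=\forall\ell,v_1,\dots,v_m.\ (0<\ell)\Rightarrow
    \blk(\ell,\bar v)\wand Q(s[x:=\ell])\\
W'(x:=[e],s,Q)
  &=\exists v.\ (s(e)\mapsto v)*(s(e)\mapsto v)\wand Q(s[x:=v])\\
W'([e]:=e',s,Q)
  &=\exists v.\ (s(e)\mapsto v)*(s(e)\mapsto s(e'))\wand Q(s)\\
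W'(\kw{free}(e),s,Q)
  &=\textstyle\bigcup_{m\in\mathbb N}\exists v_1,\dots,v_m.\
    \blk(s(e),\bar v)*Q(s)
\end{align*}
\end{defi}

Concrete execution ignores annotations, runs the body of a called routine, and
considers every number of loop iterations.

\begin{defi}[Concrete Execution of Commands]\label{def:exec}
The set $\exec_0(c,s,Q)$ contains all heaps. The function $\exec_{n+1}$ is
given by the common clauses with $W'=\exec_{n+1}$ and $W=\exec_n$, and by
\begin{align*}
\exec_{n+1}(\kw{open}\ q(\bar e),s,Q)
  &=\exec_{n+1}(\kw{close}\ q(\bar e),s,Q)=Q(s)\\
\exec_{n+1}(r(\bar e),s,Q)&=\exec_n(c_0,\zero[\bar x:=s(\bar e)],\const Q(s))\\
\exec_{n+1}(\kw{while}\ b\ \kw{inv}\ a\ \kw{do}\ c_0,s,Q)
  &=\textstyle\bigcap_{m\in\mathbb N}L_m(s).
\end{align*}
In the clause for calls, $r$ has parameters $\bar x$ and body $c_0$. In the
clause for loops,
\[
L_0(s')=\bigl(\lnot s'(b)\Rightarrow Q(s')\bigr),\qquad
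L_{m+1}(s')=\bigl(s'(b)\Rightarrow\exec_n(c_0,s',L_m)\bigr).
\]
\end{defi}

\subsection{Safety of a Program}

A program is safe if its main command, started in the empty state, fails at no
depth.

\begin{defi}[Safety]
Let $\mathit{Heaps}$ be the set of all heaps. Then $\mathsf{safe\_program}(c)$
means that $\zero\in\exec_n(c,\zero,\const\mathit{Heaps})$ for every $n$.
\end{defi}

\section{Symbolic Execution}\label{sec:sym}

This section describes the verifier, first on the example and then in general.
It ends by matching our presentation with that of \cite{fvf}.

\subsection{Symbolic Execution: Example}

For the routine of Example~\ref{ex:reset}, the verifier works through the goal
\[
\forall t,u.\ (t\mapsto u)\wand\exists w.\ (t\mapsto w)*(t\mapsto 0)\wand
(t\mapsto 0)*\emp
\]
from left to right. It picks fresh symbols $t$ and $u$ and adds the chunk
$t\mapsto u$ to its symbolic heap. For the write, it looks for a chunk
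$t\mapsto w$, removes it, and adds $t\mapsto0$. It then removes the
postcondition $t\mapsto0$ and checks that nothing is left.

\subsection{Symbolic Execution: Types}

Fix an infinite set of \emph{symbols} $\varsigma$. \emph{Terms} $t$ and
\emph{formulae} $\varphi$ are built like $e$ and $b$, with symbols in place of
variables. A \emph{symbolic store} $\hat s$ maps variables to terms, so that
$\hat s(e)$ is a term and $\hat s(b)$ is a formula. A \emph{symbolic heap}
$\hat h$ is a finite multiset of chunks $p(\bar t)$. A \emph{path condition}
$\Phi$ is a finite set of formulae. It records the symbols in use as
$\Used(\Phi)=\{\varsigma\mid(\varsigma=\varsigma)\in\Phi\}$, and
$\mathsf{fresh}(\Phi)$ is some fixed symbol outside this set.

\begin{defi}[Goals and Continuations]
A \emph{goal} $K$ is a set of pairs $(\Phi,\hat h)$. A \emph{continuation} $k$
is a function from symbolic stores to goals.
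\end{defi}

An \emph{interpretation} $I$ is a partial function from symbols to integers. It
acts by evaluation on terms, formulae, symbolic stores and symbolic heaps, and
is defined on such an object when it is defined on all of its symbols. If
$I(\hat s)=s$, then $I(\hat s(e))=s(e)$ and $I(\hat s(b))=s(b)$. An
interpretation \emph{satisfies} $\Phi$ if it is defined and true on each member
of $\Phi$.

We write $\Phi\vdash\varphi$ when the SMT solver proves $\varphi$ from $\Phi$.
We write $\Phi\vdash\hat g'=\hat g$ when the chunks of the two multisets can be
paired so that partners have the same predicate and provably equal arguments.
The solver need not be complete.

\begin{asm}[Solver Soundness]\label{asm:smt}
If $\Phi\vdash\varphi$, then every interpretation that satisfies $\Phi$ and is
defined on $\varphi$ makes $\varphi$ true.
\end{asm}

\subsection{Symbolic Execution: Auxiliary Definitions}

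Each primitive step of the verifier turns the goal that follows it into the
goal that precedes it. The steps are: assume or assert a formula, add or remove
chunks, pick a fresh symbol, guess a term, clear the heap, and check for leaks.

\begin{defi}[Symbolic Connectives]\label{def:conn}
\begin{align*}
\varphi\Rightarrow K&=\{(\Phi,\hat h)\mid\Phi\vdash\lnot\varphi\text{ or }
  (\Phi\cup\{\varphi\},\hat h)\in K\}\\
\varphi\wedge K&=\{(\Phi,\hat h)\in K\mid\Phi\vdash\varphi\}\\
\hat g\wand K&=\{(\Phi,\hat h)\mid(\Phi,\hat h\uplus\hat g)\in K\}\\
\hat g*K&=\{(\Phi,\hat h\uplus\hat g')\mid(\Phi,\hat h)\in K\text{ and }
  \Phi\vdash\hat g'=\hat g\}\\
\forall t.\,K(t)&=\{(\Phi,\hat h)\mid
  (\Phi\cup\{\varsigma=\varsigma\},\hat h)\in K(\varsigma)
  \text{ for }\varsigma=\mathsf{fresh}(\Phi)\}\\
\exists t.\,K(t)&=\{(\Phi,\hat h)\mid(\Phi,\hat h)\in K(t)
  \text{ for some $t$ with all symbols in }\Used(\Phi)\}\\
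\Box K&=\{(\Phi,\hat h)\mid(\Phi,\zero)\in K\}\\
\emp&=\{(\Phi,\hat h)\mid\hat h=\zero\}
\end{align*}
A quantifier over a list stands for nested quantifiers.
\end{defi}

\subsection{Symbolic Execution: Definition}

Producing an assertion adds its chunks and assumes its facts. Consuming it
removes its chunks and checks its facts. Both hand the store, with the pattern
variables bound, to the continuation.

\begin{defi}[Producing and Consuming Assertions]
\begin{align*}
\produce(b,\hat s,k)&=\hat s(b)\Rightarrow k(\hat s)\\
\consume(b,\hat s,k)&=\hat s(b)\wedge k(\hat s)\\
\produce(p(\bar e,\overline{?x}),\hat s,k)
  &=\forall\bar t.\ p(\hat s(\bar e),\bar t)\wand k(\hat s[\bar x:=\bar t])\\
\consume(p(\bar e,\overline{?x}),\hat s,k)
  &=\exists\bar t.\ p(\hat s(\bar e),\bar t)*k(\hat s[\bar x:=\bar t])
\end{align*}
and, for $A$ either $\produce$ or $\consume$,
\begin{align*}
A(a_1*a_2,\hat s,k)&=A(a_1,\hat s,\lambda\hat s'.\,A(a_2,\hat s',k))\\
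A(\kw{if}\ b\ \kw{then}\ a_1\ \kw{else}\ a_2,\hat s,k)
  &=\bigl(\hat s(b)\Rightarrow A(a_1,\hat s,k)\bigr)\cap
    \bigl(\lnot\hat s(b)\Rightarrow A(a_2,\hat s,k)\bigr).
\end{align*}
\end{defi}

A call is executed using the contract of the routine. A loop is executed using
its invariant, and its body is checked once, starting from a cleared heap.

\begin{defi}[Symbolic Execution of Commands]\label{def:symexec}
The goal $\symexec(c,\hat s,k)$ is defined by recursion on $c$. The common
clauses apply with $W'=W=\symexec$, with $\hat s$ and $k$ in place of $s$ and
$Q$, and with the symbolic connectives. For the other commands, let
$\hat s_0=\zero[\bar x:=\hat s(\bar e)]$. Given $\kw{predicate}\ q(\bar x)=a$,
\begin{align*}
\symexec(\kw{open}\ q(\bar e),\hat s,k)
  &=q(\hat s(\bar e))*\produce(a,\hat s_0,\const k(\hat s))\\
\symexec(\kw{close}\ q(\bar e),\hat s,k)
  &=\consume(a,\hat s_0,\const q(\hat s(\bar e))\wand k(\hat s)).
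\end{align*}
Given $\kw{routine}\ r(\bar x)\ \kw{req}\ a\ \kw{ens}\ a'=c_0$,
\[
\symexec(r(\bar e),\hat s,k)=
\consume\bigl(a,\hat s_0,\lambda\hat s_1.\,
  \produce(a',\hat s_1,\const k(\hat s))\bigr).
\]
For $c=\kw{while}\ b\ \kw{inv}\ a\ \kw{do}\ c_0$, with $\bar y$ listing
$\targets(c_0)$,
\begin{align*}
\symexec(c,\hat s,k)&=\consume\bigl(a,\hat s,\const\forall\bar t.\
  (\Box\,\mathit{Body}(\hat s[\bar y:=\bar t]))\cap
  \mathit{Exit}(\hat s[\bar y:=\bar t])\bigr)\\
\mathit{Body}(\hat s')&=\produce\bigl(a,\hat s',\const\hat s'(b)\Rightarrow
  \symexec(c_0,\hat s',\lambda\hat s''.\,\consume(a,\hat s'',\const\emp))\bigr)\\
\mathit{Exit}(\hat s')&=\produce\bigl(a,\hat s',\const
  \lnot\hat s'(b)\Rightarrow k(\hat s')\bigr).
\end{align*}
\end{defi}

\begin{rem}[Targets]\label{rem:targets}
The goal $\symexec(c,\hat s,k)$ depends only on the values of $k$ at stores
that agree with $\hat s$ outside $\targets(c)$. For sequences and conditionals
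this follows by induction on $c$. Every other clause uses $k$ only by applying
it to such a store.
\end{rem}

\begin{defi}[Validity of Routines, Program Safety]
The routine $\kw{routine}\ r(\bar x)\ \kw{req}\ a\ \kw{ens}\ a'=c_0$ is
\emph{valid} if $(\emptyset,\zero)\in V_r$, where, writing $\hat u_0$ for
$\zero[\bar x:=\bar t]$,
\[
V_r=\forall\bar t.\ \produce\bigl(a,\hat u_0,\lambda\hat u_1.\,
  \symexec(c_0,\hat u_0,\const\consume(a',\hat u_1,\const\emp))\bigr).
\]
Let $\mathsf{true}$ be the goal containing all pairs. Then
$\mathsf{sym\mbox{-}safe\_program}(c)$ means that every routine is valid and
$(\emptyset,\zero)\in\symexec(c,\zero,\const\mathsf{true})$.
\end{defi}

\subsection{Correspondence with the Original Definitions}\label{sec:orig}

In \cite{fvf}, an execution step maps a state to an \emph{outcome}: a
well-founded tree with states at the leaves and with demonic ($\otimes$) or
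angelic ($\oplus$) inner nodes. A leaf satisfies a postcondition if its state
does, a demonic node if all its children do, and an angelic node if some child
does. The composition $M;M'$ grafts $M'$ onto the leaves of $M$. By induction
on the tree, $M;M'$ establishes a postcondition exactly when $M$ establishes
that $M'$ does.

Passing to weakest preconditions therefore turns composition into nesting of
continuations, $\otimes$ into intersection, and $\oplus$ into union. The
construct $\mathsf{with}(s',M)$, which runs $M$ in store $s'$ and then restores
the old store, becomes a use of $M$ at $s'$ with a constant continuation. The
primitives $\mathsf{sassume}$, $\mathsf{sassert}$, $\mathsf{sproduce\_chunks}$,
$\mathsf{sconsume\_chunks}$, $\mathsf{fresh}$, $\bigoplus t$,
$\mathsf{sheap}:=\zero$ and $\mathsf{sleakcheck}$ become, in this order, the
eight connectives of Definition~\ref{def:conn}. The concrete primitives
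$\mathsf{assume}$, $\mathsf{cconsume\_chunks}$ and $\mathsf{cproduce\_chunks}$
become the concrete $\Rightarrow$, $*$ and $\wand$. Substituting into each
clause of \cite{fvf} gives the corresponding clause above, so the two safety
predicates are the original ones.

In two places a displayed formula of \cite{fvf} contradicts its accompanying
text. We follow the text, since the theorem is false under either formula.
\begin{enumerate}
\item The choice of matching chunks in $\mathsf{sconsume\_chunks}$ is printed
as demonic, but must be angelic. Otherwise a failed lookup is an empty demonic
choice, which succeeds, and the unsafe program $[0]:=1$ is accepted.
\item The concrete clause for $\kw{malloc}$ is printed without the condition
$0<\ell$, which the symbolic clause assumes. Without it, the program
$x:=\kw{malloc}(0);\ \kw{if}\ 0<x\ \kw{then}\ x:=x\ \kw{else}\ [0]:=1$ is
unsafe, yet it is accepted whenever the solver refutes the second branch.
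\end{enumerate}
We have also made three conventions explicit. Concrete execution ignores
annotations; the addresses in the symbolic clause for $\kw{free}$ are
consecutive; and path conditions and symbolic heaps are finite, as all
reachable ones are.

\section{Soundness}\label{sec:sound}

In this section we assign concrete heaps to assertions and to goals. We then
prove one lemma for the connectives, one for assertions and one for commands,
and deduce the theorem.

\subsection{The Meaning of Assertions}

A \emph{ground chunk} is a chunk $p(\bar v)$ with integer arguments. It denotes
a set of heaps. An assertion, evaluated in a store $s$, denotes a set of pairs
$(s',G)$, where $G$ is a heap that it describes and $s'$ is the store with the
resulting pattern bindings. We write $G\vDash_s a$ if $(s',G)\in\sem a_s$ for
some $s'$.

\begin{defi}[Meaning of Chunks and Assertions]\label{def:assn}
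The sets $\sem{\alpha}$ and $\sem a_s$ are the least solution of the following
equations. It exists because the right-hand sides are monotone.
\begin{align*}
\sem\alpha&=\{\alpha\}\quad\text{for a concrete chunk $\alpha$}\\
\sem{q(\bar v)}&=\{G\mid G\vDash_{\zero[\bar x:=\bar v]}a\}
  \quad\text{where }\kw{predicate}\ q(\bar x)=a\\
\sem b_s&=\{(s,\zero)\}\text{ if $s(b)$ is true, and $\emptyset$ otherwise}\\
\sem{p(\bar e,\overline{?x})}_s
  &=\{(s[\bar x:=\bar v],G)\mid G\in\sem{p(s(\bar e),\bar v)}\}\\
\sem{a_1*a_2}_s&=\{(s_2,G_1\uplus G_2)\mid(s_1,G_1)\in\sem{a_1}_s,\
  (s_2,G_2)\in\sem{a_2}_{s_1}\}\\
\sem{\kw{if}\ b\ \kw{then}\ a_1\ \kw{else}\ a_2}_s
  &=\sem{a_1}_s\text{ if $s(b)$ is true, and $\sem{a_2}_s$ otherwise}
\end{align*}
For a finite multiset of ground chunks, put
$\sem{\alpha_1\uplus\dots\uplus\alpha_j}=
\{G_1\uplus\dots\uplus G_j\mid G_i\in\sem{\alpha_i}\}$.
\end{defi}

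In particular, $\sem g=\{g\}$ when $g$ consists of concrete chunks. No
disjointness condition appears here or later. A clash only stops a concrete
execution, and this cannot make the execution fail.

\subsection{The Meaning of Goals}

The meaning of a goal has two parameters. An interpretation $I$ fixes the
values of the terms met so far. A heap $F$, the \emph{frame}, is the part of
memory that is hidden from the code being verified.

\begin{defi}[Meaning of Goals and Continuations]
We say that $H\in|K|^F_I$ if there is a \emph{witness} $(\Phi,\hat h,J)$ such
that
\[
(\Phi,\hat h)\in K,\quad J\supseteq I,\quad
\operatorname{dom}J=\Used(\Phi),\quad J\text{ satisfies }\Phi,\quad
H=F\uplus G\text{ for some }G\in\sem{J(\hat h)}.
\]
For a continuation $k$, we say that $H\in|k|^F_I(s)$ if $H\in|k(\hat s)|^F_J$
for some $J\supseteq I$ and some $\hat s$ with $J(\hat s)=s$. We omit $F$ when
it does not change.
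\end{defi}

We use some immediate properties without comment. The set $|K|_I$ is monotone
in $K$ and commutes with unions of goals. Both $|K|_I$ and $|k|_I(s)$ shrink
when $I$ is extended. Hence $|\const K|_I(s)\subseteq|K|_I$.

\begin{lem}[Elimination Rules]\label{lem:elim}
Let $I$ be defined on $\varphi$ and $\hat g$.
\begin{itemize}
\item[$(\Rightarrow)$] If $H\in|\varphi\Rightarrow K|_I$ and $I(\varphi)$ is
  true, then $H\in|K|_I$.
\item[$(\wedge)$] If $H\in|\varphi\wedge K|_I$, then $I(\varphi)$ is true and
  $H\in|K|_I$.
\item[$(\wand)$] If $H\in|\hat g\wand K|_I$ and $G\in\sem{I(\hat g)}$, then
  $H\uplus G\in|K|_I$.
\item[$(*)$] If $H\in|\hat g*K|_I$, then $H=R\uplus G$ with $R\in|K|_I$ and
  $G\in\sem{I(\hat g)}$.
\item[$(\forall)$] If $H\in|\forall t.\,K(t)|_I$ and $v\in\mathbb Z$, then
  $H\in|K(t)|_J$ for some $t$ and $J\supseteq I$ with $J(t)=v$.
\item[$(\exists)$] If $H\in|\exists t.\,K(t)|_I$, then $H\in|K(t)|_J$ for some
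  $t$ and some $J\supseteq I$ defined on $t$.
\item[$(\Box)$] If $H\in|\Box K|^F_I$, then $R\in|K|^R_I$ for every heap $R$.
\item[$(\emp)$] If $H\in|\emp|^F_I$, then $H=F$.
\end{itemize}
\end{lem}

\begin{proof}
In each case let $(\Phi,\hat h,J)$ be a witness for the hypothesis.
\begin{itemize}
\item[$(\Rightarrow)$] Since $J$ satisfies $\Phi$ and $\varphi$,
  Assumption~\ref{asm:smt} excludes $\Phi\vdash\lnot\varphi$. The symbols of
  $\varphi$ already lie in $\operatorname{dom}J=\Used(\Phi)$, so
  $(\Phi\cup\{\varphi\},\hat h,J)$ is a witness.
\item[$(\wedge)$] Apply Assumption~\ref{asm:smt} to $\Phi\vdash\varphi$ and
  keep the witness.
\item[$(\wand)$] Take the witness $(\Phi,\hat h\uplus\hat g,J)$.
\item[$(*)$] We have $\hat h=\hat h'\uplus\hat g'$ with $(\Phi,\hat h')\in K$,
  and $J(\hat g')=I(\hat g)$ by Assumption~\ref{asm:smt}. Let $G$ be the
  summand of $H$ contributed by $\hat g'$. Then $(\Phi,\hat h',J)$ is a witness
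  for the rest of $H$.
\item[$(\forall)$] The symbol $\varsigma=\mathsf{fresh}(\Phi)$ is outside
  $\operatorname{dom}J$, so $J'=J[\varsigma:=v]$ extends $J$. Then
  $(\Phi\cup\{\varsigma=\varsigma\},\hat h,J')$ is a witness for
  $H\in|K(\varsigma)|_{J'}$.
\item[$(\exists)$] The chosen term has its symbols in $\operatorname{dom}J$.
  Keep the witness.
\item[$(\Box)$] Take the witness $(\Phi,\zero,J)$.
\item[$(\emp)$] Here $\hat h=\zero$, and $\sem\zero=\{\zero\}$.\qedhere
\end{itemize}
\end{proof}

By repetition, $(\forall)$ and $(\exists)$ also hold for lists of terms.

\subsection{Soundness of Production and Consumption}

The rules $(\wand)$ and $(*)$ extend from chunks to whole assertions.

\begin{lem}[Production and Consumption]\label{lem:assn}
Let $I(\hat s)=s$.
\begin{itemize}
\item[\rm(P)] If $H\in|\produce(a,\hat s,k)|_I$ and $(s',G)\in\sem a_s$, then
  $H\uplus G\in|k|_I(s')$.
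\item[\rm(C)] If $H\in|\consume(a,\hat s,k)|_I$, then $H=R\uplus G$ for some
  $(s',G)\in\sem a_s$ and $R\in|k|_I(s')$.
\end{itemize}
\end{lem}

\begin{proof}
By induction on $a$. For $a=b$, the claims are $(\Rightarrow)$ and $(\wedge)$,
with $s'=s$ and $G=\zero$. For a conditional, apply $(\Rightarrow)$ to the
branch selected by $s(b)$ and then the induction hypothesis.

Let $a=p(\bar e,\overline{?x})$. In (P) we are given $s'=s[\bar x:=\bar v]$ and
$G\in\sem{p(s(\bar e),\bar v)}$. Apply $(\forall)$ with the values $\bar v$, and
then $(\wand)$. In (C), apply $(\exists)$, let $\bar v$ be the values of the
terms obtained, and apply $(*)$. Either way the resulting heap lies in
$|k(\hat s[\bar x:=\bar t])|_J$ with $J\supseteq I$ and $J(\bar t)=\bar v$, and
hence in $|k|_I(s[\bar x:=\bar v])$.

Let $a=a_1*a_2$. The induction hypothesis for $a_1$ adds or removes a heap
$G_1$ with $(s_1,G_1)\in\sem{a_1}_s$. The result lies in
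$|A(a_2,\hat s_1,k)|_J$, where $A$ is $\produce$ or $\consume$, $J\supseteq I$
and $J(\hat s_1)=s_1$. The induction hypothesis for $a_2$, under $J$, then adds
or removes a heap $G_2$ with $(s',G_2)\in\sem{a_2}_{s_1}$, and
$G=G_1\uplus G_2$.
\end{proof}

Routine bodies and loop bodies both end with a consumption followed by a leak
check. For this situation, (C) and $(\emp)$ give, whenever $I(\hat s)=s$,
\begin{equation}\label{eq:end}
|\consume(a,\hat s,\const\emp)|^R_I\subseteq\{R\uplus G\mid G\vDash_s a\}.
\end{equation}

\subsection{Soundness of Symbolic Execution of Commands}

Say that $k$ \emph{entails} $Q$ under $I$ and $F$ if
$|k|^F_I(s)\subseteq Q(s)$ for all $s$. This remains true when $I$ is extended.

\begin{lem}[Soundness of Commands]\label{lem:cmd}
Suppose that every routine is valid. If $I(\hat s)=s$ and $k$ entails $Q$ under
$I$ and $F$, then for every $n$,
\[
|\symexec(c,\hat s,k)|^F_I\subseteq\exec_n(c,s,Q).
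\]
\end{lem}

\begin{proof}
We use induction on $n$, with all other data, including $F$, universally
quantified. The case $n=0$ is trivial. Let $H\in|\symexec(c,\hat s,k)|^F_I$.
We show that $H\in\exec_{n+1}(c,s,Q)$, leaving calls and loops for last. Note
that a heap in $|k(\hat s')|^F_J$, with $J\supseteq I$ and $J(\hat s')=s'$, lies
in $Q(s')$.

\emph{Assignment.} This is the observation just made.

\emph{Sequence.} By the induction hypothesis for $c_2$, the continuation
$\lambda\hat s'.\,\symexec(c_2,\hat s',k)$ entails
$\lambda s'.\,\exec_n(c_2,s',Q)$. Now apply the induction hypothesis for $c_1$.

\emph{Conditional.} Apply $(\Rightarrow)$ to the branch selected by $s(b)$ and
then the induction hypothesis.

\emph{Allocation.} For any $\ell>0$ and $\bar v$, the rules $(\forall)$,
$(\Rightarrow)$ and $(\wand)$ give
$H\uplus\blk(\ell,\bar v)\in Q(s[x:=\ell])$.

\emph{Read and write.} By $(\exists)$ and $(*)$, we have
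$H=R\uplus(s(e)\mapsto v)$ for some $v$. Then $(\wand)$ gives
$R\uplus(s(e)\mapsto v)\in Q(s[x:=v])$ for a read, and
$R\uplus(s(e)\mapsto s(e'))\in Q(s)$ for a write.

\emph{Deallocation.} For some $m$, the rules $(\exists)$ and $(*)$ give
$H=R\uplus\blk(s(e),v_1,\dots,v_m)$ with $R\in Q(s)$.

\emph{Open and close.} Let $\kw{predicate}\ q(\bar x)=a$ and
$s_0=\zero[\bar x:=s(\bar e)]$. By Definition~\ref{def:assn},
$G\in\sem{q(s(\bar e))}$ if and only if $G\vDash_{s_0}a$. For $\kw{open}$,
rule $(*)$ removes such a $G$ from $H$ and (P) puts it back. For $\kw{close}$,
(C) removes such a $G$ and $(\wand)$ puts it back. In both cases $H\in Q(s)$.

\medskip
\emph{Routine calls.} Let
$\kw{routine}\ r(\bar x)\ \kw{req}\ a\ \kw{ens}\ a'=c_0$ and
$s_0=\zero[\bar x:=s(\bar e)]$. We first use the caller's goal. By (C),
\[
H=R\uplus G,\qquad(s_1,G)\in\sem a_{s_0},\qquad
R\in|\produce(a',\hat s_1,\const k(\hat s))|^F_J,
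\]
where $J\supseteq I$ and $J(\hat s_1)=s_1$. Therefore, by (P),
\begin{equation}\label{eq:caller}
R\uplus G'\in Q(s)\quad\text{whenever }G'\vDash_{s_1}a'.
\end{equation}

We next use the callee's goal, with $R$ as the frame. Since $r$ is valid,
$(\emptyset,\zero,\emptyset)$ is a witness for $R\in|V_r|^R_\emptyset$. Apply
$(\forall)$ with the values $s(\bar e)$, and then (P) with the pair $(s_1,G)$.
This gives $J'$, $\hat u_0$ and $\hat u_1$ with $J'(\hat u_0)=s_0$,
$J'(\hat u_1)=s_1$ and
\[
H=R\uplus G\in|\symexec(c_0,\hat u_0,k_0)|^R_{J'},\qquad
k_0=\const\consume(a',\hat u_1,\const\emp).
\]
By \eqref{eq:end} and \eqref{eq:caller}, $k_0$ entails $\const Q(s)$ under $J'$
and $R$. The induction hypothesis gives $H\in\exec_n(c_0,s_0,\const Q(s))$, as
required.

\medskip
\emph{Loops.} Let $c=\kw{while}\ b\ \kw{inv}\ a\ \kw{do}\ c_0$, and let
$\bar y$ list $\targets(c_0)$. For stores of either kind, write $\approx$ for
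agreement outside $\bar y$. By (C), we have $H=R\uplus G_0$ with
$G_0\vDash_s a$ and
\begin{equation}\label{eq:rest}
R\in\bigl|\forall\bar t.\ (\Box\,\mathit{Body}(\hat s[\bar y:=\bar t]))\cap
\mathit{Exit}(\hat s[\bar y:=\bar t])\bigr|^F_I.
\end{equation}
Define a postcondition and a continuation by
\[
\Inv(s')=\{R\uplus G\mid s'\approx s,\ G\vDash_{s'}a\},\qquad
k_0(\hat s')=
\begin{cases}
\consume(a,\hat s',\const\emp)&\text{if }\hat s'\approx\hat s,\\
\emptyset&\text{otherwise.}
\end{cases}
\]
If $\hat s'\approx\hat s$ and $J\supseteq I$ is defined on $\hat s'$, then
$J(\hat s')\approx s$. So, by \eqref{eq:end}, $k_0$ entails $\Inv$ under $I$
and $R$.

Since $H\in\Inv(s)$, it suffices to prove by induction on $m$ that
$\Inv(s')\subseteq L_m(s')$ for all $s'$, with $L_m$ as in
Definition~\ref{def:exec}. Let $s'\approx s$ and $G\vDash_{s'}a$. Apply
$(\forall)$ to \eqref{eq:rest} with the values $s'(\bar y)$. This gives
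$J\supseteq I$ and $\hat s'\approx\hat s$ with $J(\hat s')=s'$ such that
\[
R\in|\mathit{Exit}(\hat s')|^F_J\qquad\text{and, by $(\Box)$,}\qquad
R\in|\mathit{Body}(\hat s')|^R_J.
\]
For $L_0$ we may assume that $s'(b)$ is false. Then (P) and $(\Rightarrow)$,
applied to $\mathit{Exit}$, give
$R\uplus G\in|k(\hat s')|^F_J\subseteq Q(s')$.

For $L_{m+1}$ we may assume that $s'(b)$ is true. Then (P) and
$(\Rightarrow)$, applied to $\mathit{Body}$, give
\[
R\uplus G\in|\symexec(c_0,\hat s',k_0)|^R_J,
\]
where Remark~\ref{rem:targets} lets us replace the body's continuation by
$k_0$. Under $J$ and $R$, the continuation $k_0$ entails $\Inv$, and hence
entails $L_m$ by the inner induction hypothesis. The outer induction hypothesis
gives $R\uplus G\in\exec_n(c_0,s',L_m)$, as required.
\end{proof}

\subsection{Soundness of Featherweight VeriFast}

\begin{thm}[Soundness of Featherweight VeriFast]
Under Assumption~\ref{asm:smt}, for every program with main command $c$,
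\[
\mathsf{sym\mbox{-}safe\_program}(c)\quad\text{implies}\quad
\mathsf{safe\_program}(c).
\]
\end{thm}

\begin{proof}
The triple $(\emptyset,\zero,\emptyset)$ is a witness for
$\zero\in|\symexec(c,\zero,\const\mathsf{true})|^{\zero}_\emptyset$. Every
continuation entails $\const\mathit{Heaps}$. So Lemma~\ref{lem:cmd} gives
$\zero\in\exec_n(c,\zero,\const\mathit{Heaps})$ for every $n$.
\end{proof}

\section{Related work}\label{sec:related}

\subsection{The original proof}

The theorem is due to Vogels, Jacobs and Piessens \cite{fvf}, who outline a
proof and give a Coq proof for a slight variant. From their work we take the
partial interpretations with domain $\Used(\Phi)$, the extension of an
interpretation at a fresh symbol, and the induction on depth. Our
Definition~\ref{def:assn} is a declarative counterpart of their consumption
arrow and heap refinement. The table shows what becomes of the parts of their
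proof.

\begin{center}
\small
\begin{tabular}{|p{0.5\textwidth}|p{0.4\textwidth}|}
\hline
\textbf{In \cite{fvf}}&\textbf{Here}\\
\hline
Semiconcrete execution and its safety predicate&Not needed\\
Two arrow relations and six lemmas about consumption and production&
  Definition~\ref{def:assn} and Lemma~\ref{lem:assn}\\
Heap refinement and the open/close lemma&The equation for $\sem{q(\bar v)}$\\
Locality of execution and the auxiliary loop lemma&
  Not needed: the frame is a parameter\\
The lemma on modified variables&Remark~\ref{rem:targets}\\
Two simulations, each covering all commands&
  Lemma~\ref{lem:elim} and one simulation, Lemma~\ref{lem:cmd}\\
\hline
\end{tabular}
\end{center}

\subsection{Later soundness proofs}

Keuchel et al.\ \cite{katamaran} make the layered method systematic. They
relate a symbolic executor to a shallow one, and that in turn to a program
logic. Their executor is indexed by Kripke worlds, and our quantification over
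extensions $J\supseteq I$ is a device of the same kind. Dardinier et
al.\ \cite{dardinier} connect symbolic execution to an intermediate language
with both an operational and an axiomatic semantics. Jacobs
\cite{foundational} proves a fragment of VeriFast for Rust sound with respect
to an axiomatic semantics in Iris. He interprets predicates and assertions
inductively over multisets of points-to chunks, much as
Definition~\ref{def:assn} does.

Relating symbolic states directly to concrete ones is not new. Zimmerman,
DiVincenzo and Aldrich \cite{gradual} do so for a gradual verifier and a core
of Viper. Following Khoo et al.\ \cite{khoo}, they construct a valuation along
each concrete trace. L\"o\"ow et al.\ \cite{cse,cse700} axiomatize consumption
and production by properties close to Lemma~\ref{lem:assn}, and work with a
concrete semantics that has frame properties. Their theory has been extended
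with recursive functions, by induction on depth \cite{endtoend}, and with
combinators for memory models and predicates \cite{alacarte}.

These developments treat other or richer languages, and most are mechanised. To
obtain the theorem for FVF from one of them, one would need its metatheory and
also a translation of FVF into it. The simplification we claim concerns this
theorem, not their additional features. It comes from giving a meaning to the
verifier's goals themselves, so that one lemma of eight elementary rules does
all the reasoning about symbolic states.

\subsection{Semantic framework: Goals}

The individual ingredients are known. Weakest preconditions are due to Dijkstra
\cite{dijkstra}, and \cite{fvf} already notes that outcomes amount to them. The
clauses for heap commands have the shape of the backward rules of Ishtiaq and
O'Hearn \cite{bi} and Reynolds \cite{reynolds}. Symbolic execution for
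separation logic goes back to Berdine, Calcagno and O'Hearn \cite{smallfoot},
and Schwerhoff \cite{schwerhoff} presents it with continuations. Lithium
\cite{refinedc} reads verification as the left-to-right processing of
separation logic goals much like ours. The map $K\mapsto|K|^F_I$ is a
concretization in the sense of abstract interpretation \cite{cousot}.
Quantifying over all frames, instead of proving that commands are local, is a
technique used by Birkedal and Yang \cite{birkedal}.

\section{Conclusion}\label{sec:concl}

We have proved the soundness of Featherweight VeriFast, with loops, recursive
routines, recursive predicates and an arbitrary sound solver, from three lemmas
and one syntactic remark. The proof has no intermediate semantics, no program
logic and no locality theorem.

It has not been machine-checked, and doing so is a natural next step. Another
is to see whether features such as fractional permissions can be added by
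changing only the meaning of chunks and adding elimination rules.

\end{document}
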